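# The spectral dimensions of growing simplicial complexes: exact renormalization and topological traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diffusion on the $m$-dimensional faces of a simplicial complex is governed at long times by the spectral dimension $d_S^{[m]}$ of the up-Laplacian of order $m$. We determine it rigorously, in every dimension $d\ge2$ and at every order, for the Apollonian complex, the pseudo-fractal complex and Network Geometry with Flavor $s=0,1$. For the deterministic complexes we obtain closed formulas. They correct the published values for pseudo-fractal networks with $d\ge3$ and obey the sum rule $\sum_m1/d_S^{[m]}=1/2$. For the random complexes we express $d_S^{[m]}$ through conductance exponents, and we show that rare topological traps can dominate the low spectrum. As a result $d_S^{[m]}$ need not increase with $m$, and its minimum over $m$ is $4\sqrt d+O(1)$.

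## 1. Introduction

Simplicial complexes describe systems with many-body interactions, and they support dynamics on links, triangles and higher faces as well as on nodes. Linear dynamics on the $m$-faces is generated by the Hodge Laplacians, whose nonzero spectra are determined by the up-Laplacians $L_m$ [1]. The operator $L_0$ is the graph Laplacian. The density of small eigenvalues of $L_m$ defines the spectral dimension $d_S^{[m]}$.

Three growing complexes are the standard examples: the Apollonian complex [2], the pseudo-fractal complex [3] and the random Network Geometry with Flavor (NGF) [4]. Bianconi and Dorogovtsev [5] predicted $d_S^{[0]}$ for the first two with a renormalization group (RG) for the Gaussian model. Reitz and Bianconi [6] extended the calculation to the orders $m\le d-3$ of the Apollonian complex and $m\le d-2$ of the pseudo-fractal complex. Both papers leave the random case open. The spectral dimensions of NGF have been estimated numerically [7,8], and Torres and Bianconi [8] found that they increase with $m$. Hodge spectra of other growing complexes are studied in [9,10].

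In this work we renormalize closed cochains and convert the flow into two-sided eigenvalue counts. For the pseudo-fractal complex we prove

$$d_S^{[m]}=\frac{2\ln(d+1)}{\ln\frac{d-m}{d-m-1}}\quad(m\le d-2),\qquad d_S^{[d-1]}=\frac{2\ln(d+1)}{\ln(1+1/d)}.\tag{1}$$

For $m=0$ and $d\ge3$ this differs from the result of [5], and we locate the cause. For the Apollonian complex we prove the exponents in the range treated in [5,6] and obtain the missing one, $d_S^{[d-2]}=2\ln d/\ln(1+2/d)$. For NGF with flavor $s\in\{0,1\}$ we prove

$$d_S^{[m]}=2\min\left\{\frac{d+s}{\gamma_m-\gamma_{m+1}},\ \frac{d-1+(d-m)(d-m+s)}{\gamma_m}\right\},\tag{2}$$

where $\gamma_k$ is the growth rate of the conductance of $k$-cochains. We locate each $\gamma_k$ in an explicit interval of length at most one. The first term in (2) comes from typical regions. The second comes from rare regions, as in Lifshitz tails [11], and its numerator is fixed by an extremal problem in topology.

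The paper is organized as follows. Sec. 2 defines the models and Sec. 3 the spectral dimension. Sec. 4 sets up the RG. Sec. 5 treats the deterministic complexes and Sec. 6 treats NGF. Sec. 7 gives the conclusions.

## 2. Simplicial complexes under study

### 2.1 Stacked complexes

We write *simplex* for a $d$-simplex and *facet* for a $(d-1)$-face. A stacked complex is built by repeatedly gluing a simplex $v*\sigma$, with a new vertex $v$, onto an existing facet $\sigma$. Such a complex is contractible. Its simplices and facets form a tree under incidence, and those containing a given face form a subtree. We denote by $S(\sigma)$ the number of simplices containing $\sigma$.

A $k$-cochain is a real antisymmetric function on the $k$-faces, taken to be zero when a vertex is repeated. We write $\delta$ for the coboundary, $f_\sigma$ for the restriction of $f$ to $\sigma$, and $\|f\|$ for the Euclidean norm. A cochain $\omega$ is *closed* if $\delta\omega=0$, and $f$ is a *primitive* of $\omega$ if $\delta f=\omega$.

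Throughout, $d\ge2$ and $0\le m\le d-1$. The letters $c,C$ denote positive constants depending only on $d$, and

$$D=d-m,\qquad \alpha=d+s,\qquad I=(D-1)(D+1+s).$$

### 2.2 The three models

We start from one simplex with one *seed* on each facet. When a seed on $\sigma$ fires, a simplex is glued onto $\sigma$, each of the $d$ new facets receives a seed, and the number of seeds on $\sigma$ changes by $s$. A facet therefore holds $\pi(\sigma)=1+s(S(\sigma)-1)$ seeds. For $s\ge0$ the seed that fires survives.

- The **Apollonian complex** has $s=-1$, and all seeds fire at each generation.
- The **pseudo-fractal complex** has $s=0$, and all seeds fire at each generation.
- In **NGF** with flavor $s$, a uniformly chosen seed fires at each step. Equivalently, each seed fires at rate one in continuous time [12].

The *branch* of a seed over a time $t$ consists of its facet, called the *root*, and all simplices produced during that time by the seed and its descendants. The future branches of the seeds present at a given time are independent and identically distributed.

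## 3. Laplacian spectrum

### 3.1 Spectral dimension

Let $L_m=\delta^T\delta$ act on $m$-cochains. For a complex with $n$ simplices, let $\mathcal N(\mu)$ count its eigenvalues in $(0,\mu]$. We define

$$\rho_c(\mu)=\lim_{n\to\infty}\frac{\mathcal N(\mu)}n,\qquad d_S^{[m]}=2\lim_{\mu\to0}\frac{\ln\rho_c(\mu)}{\ln\mu}.$$

The nonzero eigenvalues are those of $\delta\delta^T$ on closed $(m+1)$-cochains, where $\langle\omega,(\delta\delta^T)^{-1}\omega\rangle=\min_{\delta f=\omega}\|f\|^2$. The min–max principle gives two tests.

- If all primitives of all $\omega$ in an $r$-dimensional space of closed cochains satisfy $\|\omega\|^2\le\mu\|f\|^2$, then $\mathcal N(\mu)\ge r$.
- If, after $r$ linear conditions, every closed $\omega\ne0$ has a primitive with $\mu\|f\|^2<\|\omega\|^2$, then $\mathcal N(\mu)\le r$.

### 3.2 Equivalent norms

We use two standard identities,

$$(\delta f)(v,\cdot)=f-\delta[f(v,\cdot)],\qquad \delta\delta^T+\delta^T\delta=d.\tag{3}$$

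The first holds for any vertex $v$ of a simplex. The second holds on a single facet, with the empty face included. Define

$$[f]^2=\sum_{\text{simplices }w}\|f_w\|^2,\qquad |f|^2=\sum_\sigma\pi(\sigma)\|f_\sigma\|^2.$$

We call $|f|$ the *seed norm*, and we put $|f|=\|f\|$ for $d$-cochains.

By (3), the values of $f$ on $v*\sigma$ are bounded by those of $f$ and $\delta f$ on the faces containing $v$. Each face is created only once. Hence, on a complex with at least one simplex,

$$c|f|^2\le[f]^2\le C\big(\|f\|^2+\|\delta f\|^2\big).\tag{4}$$

Also $\|f\|\le|f|$ if $s\ge0$ or if $f$ has degree at most $d-2$, since every face of that degree then lies in a facet with a seed. In these cases the three norms are equivalent on closed cochains.

The normalized up-Laplacian replaces $\|f\|^2$ by a weighted norm between $\|f\|^2$ and $D[f]^2$. By (4), this changes small eigenvalues by a bounded factor. It therefore has the same spectral dimension.

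### 3.3 Reduction to one branch

We decouple the branches as is done for fractals and random trees [13–15]. Stop the growth when there are $n_0$ simplices, and then continue for a time $T$. Deleting from $L_m$ the rows and columns of the old $m$-faces leaves one block for each seed. This block is the Laplacian of its branch with zero boundary values on the root.

Let $\nu_T(\mu)$ count the eigenvalues of such a block in $(0,\mu]$. The tests above apply to it, with all cochains vanishing on the root. By interlacing, $\mathcal N(\mu)$ differs from the sum of these counts by at most $Cn_0$.

There are $\alpha n_0+O(1)$ seeds. Moreover $n/n_0\to G_T$, where $G_T=(d+1+s)^T$ for the deterministic models and $G_T=e^{\alpha T}$ for NGF.

In NGF, $e^{-\alpha t}n(t)$ has an almost surely positive limit [12]. Chebyshev's inequality and the Borel–Cantelli lemma then give the law of large numbers for the sum, along any arithmetic progression of times. One more simplex changes $\mathcal N(\mu)$ by at most $C$, so refining the progression covers all times.

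Thus the upper and lower limits of $\mathcal N(\mu)/n$ lie within $C/G_T$ of $\alpha\,\mathbb E\nu_T(\mu)/G_T$. Since $T$ is arbitrary, $\rho_c(\mu)$ exists almost surely, is not random, and satisfies

$$\rho_c(\mu)\le C\,G_T^{-1}\big(\mathbb E\nu_T(\mu)+1\big).\tag{5}$$

## 4. Renormalization group approach

### 4.1 Conductances

Let $0\le k\le d-1$, and let $\omega$ be a closed $k$-cochain on the root of a branch grown for a time $t$. The *conductance* is the quadratic form

$$Q_k(t)(\omega)=\min\{|F|^2:\ F\text{ is a closed extension of }\omega\text{ to the branch}\}.$$

We write $Q\ge M$ if $Q(\omega)\ge M\|\omega\|^2$ for all $\omega$. The elementary RG step involves

$$y_k=d-k-k/d$$

and the extension $H$ from $\sigma$ to $v*\sigma$ defined by $(Hf)(v,\cdot)=\delta^Tf/d$.

**Lemma 1.** Let $\sigma_1,\dots,\sigma_d$ be the new facets of $w=v*\sigma$, and let $f$ be a $k$-cochain on $\sigma$.

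(a) We have $\sum_i\|(Hf)_{\sigma_i}\|^2\le y_k\|f\|^2$. If $f$ is closed, then $Hf$ is closed, equality holds, and no closed extension gives a smaller sum.

(b) If $\omega$ is closed on $w$ and $\delta f=\omega_\sigma$, then $f$ extends to a primitive $F$ of $\omega$ with $\|F-Hf\|\le C\|\omega\|$.

(c) A closed $k$-cochain on $w$ that vanishes on $k+1$ facets is zero.

*Proof.* Let $F$ extend $f$, and put $g=F(v,\cdot)$. Counting the new facets that contain each face gives

$$\sum_i\|F_{\sigma_i}\|^2=(d-k-1)\|f\|^2+(d-k)\|g\|^2.$$

By (3), $\|\delta^Tf/d\|^2\le\|f\|^2/d$, with equality for closed $f$. Also $F$ is closed exactly when $\delta g=f$, and the solution of least norm is $g=\delta^Tf/d$. This proves (a).

For (b), the cochain $f-\omega(v,\cdot)$ is closed on $\sigma$, so we take $g=\delta^T(f-\omega(v,\cdot))/d$.

In (c), only the face spanned by the $k+1$ opposite vertices can have a nonzero value. Closedness forces that value to vanish. ∎

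### 4.2 Traps

Take a set $\kappa$ of $m$ vertices and the chain of simplices

$$w_j=\kappa\cup\{b_1,\dots,b_j\}\cup\{a_j,\dots,a_D\},\qquad 1\le j\le D,$$

grown from the facet $w_1\setminus b_1$. Put $\omega(\kappa,a_i,b_j)=1$ on all faces of this form, and $\omega=0$ on the other $(m+1)$-faces. This cochain is closed. Indeed, it is the pull-back of a top-degree cochain under the map that merges all $a_i$ into one vertex and all $b_j$ into another. We call the chain with this cochain a *trap*.

A facet *carries* $\omega$ if $\omega$ does not vanish identically on it. The facets that do not carry $\omega$ are $w_1\setminus b_1$, $w_D\setminus a_D$ and the $w_j\setminus x$ with $x\in\kappa$. There are $D^2-1$ carrying facets, of which $D-1$ are shared, so they hold $I$ seeds.

The face $\tau=\kappa\cup\{a_D,b_1\}$ has $\omega(\tau)=1$. Yet each of its $m+2$ boundary faces lies in a facet that does not carry $\omega$.

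**Lemma 2.** Suppose that, with probability at least $P$, a branch grown for a time $T$ contains a trap with the following properties.

- The cochain $\omega$ has a closed extension to the branch, zero on the root, with $\|\omega\|^2\le E$.
- Each boundary face of $\tau$ lies in the root of a sub-branch on which $\omega=0$ and $Q_m\ge M$.

If $E/M$ is small enough, then $\rho_c(CE/M)\ge cP/G_T$.

*Proof.* Any primitive $f$ has absolute value at least $1/(m+2)$ on some boundary face of $\tau$. It is closed on the corresponding sub-branch, which therefore contributes at least $cM$ to $|f|^2$.

Traps $\omega_i$ in different branches have disjoint supports, and their branches have disjoint seeds. Thus $\omega=\sum_i\xi_i\omega_i$ has $\|\omega\|^2\le E\sum\xi_i^2$, while each of its primitives has $|f|^2\ge cM\sum\xi_i^2$. Now use (4), the first min–max test and the law of large numbers of Sec. 3.3. ∎

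## 5. Apollonian and pseudo-fractal complexes

### 5.1 RG flow

By Lemma 1(a), $Q_k(N)$ is $(1+s+y_k)^N$ times the identity after $N$ generations. Put

$$\Lambda_k=\max\{1,\ 1+s+y_k\},\qquad 0\le k\le d.$$

Then $\Lambda_0=d+1+s$ and $\Lambda_d=1$. We assume $\Lambda_m>1$, which excludes only the Apollonian order $d-1$. Set $\lambda=\Lambda_m/\Lambda_{m+1}>1$.

*Upper bound.* Let $\omega$ be a closed $(m+1)$-cochain on a branch with $N$ generations, zero on the root. Its restriction $\omega^{(n)}$ to the first $n$ generations satisfies

$$\|\omega^{(n)}\|^2\le C\Lambda_{m+1}^{\,n-N}\|\omega\|^2.$$

This is trivial if $\Lambda_{m+1}=1$. Otherwise it follows from Lemma 1(a) and the equivalence of norms.

Starting from zero on the root, Lemma 1(b) builds primitives $f^{(n)}$ of $\omega^{(n)}$ with

$$|f^{(n+1)}|\le\Lambda_m^{1/2}|f^{(n)}|+C\|\omega^{(n+1)}\|.$$

Summing the geometric series gives $\|f^{(N)}\|^2\le C\lambda^N\|\omega\|^2$. Hence $\nu_N(c\lambda^{-N})=0$, and (5) gives $\rho_c(c\lambda^{-N})\le C\Lambda_0^{-N}$.

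*Lower bound.* Let $w_0$ be the first simplex of the branch. Grow a trap from one of its new facets, taking $a_D$ to be the new vertex of $w_0$. Put $\omega=0$ on $w_0$, and extend $\omega$ by $H$ to all further simplices. Summing Lemma 1(a) over generations gives $\|\omega\|^2\le C\Lambda_{m+1}^N$. Here we use that $1+s+y_{m+1}$ never equals $1$.

Each boundary face of $\tau$ lies in the root of a sub-branch with at least $N-D-1$ generations, on which $\omega=0$. For $\tau\setminus b_1$ in the Apollonian case we use a second new facet of $w_0$, which exists because $D\ge2$. Lemma 2, with $M=c\Lambda_m^N$, gives $\rho_c(C\lambda^{-N})\ge c\Lambda_0^{-N}$ for large $N$.

Since $\rho_c$ is monotone, we have proved the following.

**Theorem 1.** For the Apollonian complex with $m\le d-2$, and for the pseudo-fractal complex with $m\le d-1$, all small $\mu$ satisfy

$$c\,\mu^{d_S^{[m]}/2}\le\rho_c(\mu)\le C\mu^{d_S^{[m]}/2},\qquad d_S^{[m]}=\frac{2\ln\Lambda_0}{\ln(\Lambda_m/\Lambda_{m+1})}.$$

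Summing over these orders, in both models $\sum_m1/d_S^{[m]}=1/2$.

### 5.2 Apollonian complex

Here $\Lambda_k=[d^2-k(d+1)]/d$ for $k\le d-2$, and $\Lambda_{d-1}=1$. Therefore

$$d_S^{[m]}=\frac{2\ln d}{\ln\frac{d^2-m(d+1)}{d^2-(m+1)(d+1)}}\quad(m\le d-3),\qquad d_S^{[d-2]}=\frac{2\ln d}{\ln(1+2/d)}.$$

For $m=0$ this confirms [5].

At order $d-1$ there is a spectral gap. On $d$-cochains, $\delta\delta^T$ is $d+1$ minus a signed adjacency matrix of a tree with degrees at most $d+1$. It is thus bounded below by $d+1-2\sqrt d>0$. The same holds for NGF with $s=-1$.

### 5.3 Pseudo-fractal complex

Here $\Lambda_k=(d+1)(d-k)/d$ for $k\le d-1$, which gives (1). For the graph Laplacian the values compare as follows.

| $d$ | Ref. [5] | Eq. (1) |
|---|---|---|
| 2 | 3.170 | 3.170 |
| 3 | 5.316 | 6.838 |
| 4 | 8.376 | 11.189 |
| 5 | 12.754 | 16.059 |

The difference comes from a counting step. A link is born in $d-1$ facets. At each generation, every facet containing it persists and produces $d-2$ more. A link of age $\ell$ therefore receives $(d-1)^\ell$ new simplices.

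The RG equations of [5] use $(d-1)\sum_{j<\ell}(d-2)^j$ instead. This agrees with the true count only for $d=2$ or $\ell\le2$. For $d=3$ it gives $2\ell$ in place of $2^\ell$. The analogous count enters [6]. The leading behavior $d_S^{[0]}\sim2d\ln d$ found in [5] is unaffected.

## 6. Network Geometry with Flavor

In this section $s\in\{0,1\}$. Seeds never disappear, so $Q_k(t)\ge1$ and $Q_k(t)$ increases with $t$.

### 6.1 Conductance exponents

The law of $Q_k(t)$ is invariant under permutations of the root vertices. The closed $k$-cochains on the root form the $k$-th exterior power of the standard representation, which is irreducible [16]. Hence $\mathbb EQ_k(t)$ is a scalar $q_k(t)$.

Using the minimizer at time $t$ as a trial extension gives $q_k(t+u)\le q_k(t)q_k(u)$. We may therefore define

$$\gamma_k=\lim_{t\to\infty}\frac{\ln q_k(t)}t=\inf_{t>0}\frac{\ln q_k(t)}t,\qquad \gamma_d=0.$$

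Since $Q_0$ counts the seeds, $\gamma_0=\alpha$. For $k\le d-1$ we have

$$d+s-k-1\le\gamma_k\le d+s-k-\frac kd,\qquad \gamma_{d-1}\ge\frac1{d+1}.\tag{6}$$

For the first inequality, the mean number of seeds whose facets contain a given $k$-face of the root is $e^{(d+s-k-1)t}$. For the second, Lemma 1(a) shows that extension by $H$ multiplies the mean squared seed norm by $e^{(s+y_k)t}$.

For the third, $Q=Q_{d-1}$ is a scalar. Let $\omega_i^*$ be the values at the seeds of the minimizer at time $t$ with root value $1$. Any other closed extension satisfies $\sum_i\omega_i^*\omega_i=Q(t)$. By Cauchy–Schwarz,

$$\frac1{Q(t+u)}\le\frac1{Q(t)^2}\sum_i\frac{(\omega_i^*)^2}{Q_i(u)},$$

where $Q_i$ belongs to the branch of seed $i$. So $R(t)=\mathbb E[1/Q(t)]$ is submultiplicative. After one firing $Q\ge1+1/d$, so $R(t)\le1-(1-e^{-t})/(d+1)$. Hence $R(t)\le e^{-t/(d+1)}$, and Jensen's inequality completes the proof of (6).

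In particular, $\gamma_0>\gamma_1>\dots>\gamma_d=0$. The next lemma shows that $\gamma_k$ also describes a typical branch, in every direction.

**Lemma 3.** Let $k\le d-1$ and $\varepsilon>0$.

(a) $\mathbb P(\|Q_k(t)\|>e^{(\gamma_k+\varepsilon)t})$ decays faster than any exponential in $t$.

(b) $\mathbb P(Q_k(t)\ge e^{(\gamma_k-\varepsilon)t})\to1$.

(c) If $0<u\le t$ are fixed multiples of $T\to\infty$, then $\mathbb P(Q_k(t)\not\ge e^{\gamma_ku})\le e^{-(t-u)+o(T)}$.

*Proof.* We drop the index $k$. Fix an integer $r>\alpha/\gamma$ with $r\ge2$, and put $\Phi(t)=\mathbb E\|Q(t)\|^r$.

*Moments.* Up to time $t_0$, extend a root cochain by pulling it back under the map that sends all new vertices to one root vertex. This gives $\|Q(t+t_0)\|\le C\sum_i\|Q_i(t)\|$, summed over the seeds present at time $t_0$.

For independent copies of $X\ge0$, Rosenthal's inequality [17] states that

$$\mathbb E\Big(\sum_{i\le n}X_i\Big)^r\le C_r\big[n^r(\mathbb EX)^r+n\,\mathbb EX^r\big].$$

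The number of seeds has mean $e^{\alpha t_0}$ and finite moments. Hence

$$\Phi(t+t_0)\le K\,q(t)^r+C'_re^{\alpha t_0}\Phi(t),$$

where $K$ depends on $r$ and $t_0$, but $C'_r$ does not depend on $t_0$. Choose $t_0$ so that $C_r'e^{\alpha t_0}\le e^{r\gamma t_0}/4$. Then $z_n=\Phi(nt_0)e^{-r\gamma nt_0}$ satisfies

$$1\le z_{n+1}\le K\big[q(nt_0)e^{-\gamma nt_0}\big]^r+z_n/4.$$

It follows that $z_n=e^{o(n)}$. Since $r$ can be arbitrarily large, Markov's inequality gives (a).

Call $t=nt_0$ *regular* if $\Phi(t)\le4Kq(t)^r$. At other indices $z_{n+1}\le z_n/2$. Because $1\le z_n\le e^{o(n)}$, every large time $t$ is preceded by a regular time within $o(t)$.

*All directions.* Let $t$ be large and regular, put $q=q(t)$, and let $n_k$ be the dimension of the space on which $Q$ acts. Give each firing of the root seed an independent uniform mark in $\{1,\dots,n_k\}$, inherited by everything that it produces. Then

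$$Q(t)=1+\sum_{l}Q^{(l)},$$

where the forms $Q^{(l)}$ are independent, identically distributed, and have mean $(q-1)/n_k$.

The Paley–Zygmund and Markov inequalities give positive constants $p_1,K_1$ with the following property. For each unit vector $x$, with probability at least $p_1$, both $Q^{(l)}(x)\ge q/(4n_k)$ and $\|Q^{(l)}\|\le K_1q$.

On this event, the vector $e_l=Q^{(l)}x/\sqrt{Q^{(l)}(x)}$ satisfies

$$Q^{(l)}\ge e_le_l^T,\qquad \langle e_l,x\rangle^2\ge q/(4n_k),\qquad \|e_l\|^2\le K_1q.$$

Apply this for $l=1,\dots,n_k$, each time choosing $x$ orthogonal to the earlier $e_l$. With probability at least $p_1^{n_k}$, the matrix $\sum e_le_l^T$ has determinant at least $(q/4n_k)^{n_k}$ and norm at most $n_kK_1q$. Its least eigenvalue is then at least a constant times $q\ge e^{\gamma t}$.

By monotonicity in time, $\phi(t)=\mathbb P(Q(t)\ge e^{(\gamma-\varepsilon)t})$ satisfies $\liminf\phi>0$ for every $0<\varepsilon<\gamma$.

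*Amplification.* Consider a firing of the root seed with remaining time $v$. Call it successful if the seeds on all $d$ new facets have $Q\ge e^{(\gamma-\varepsilon)v}$. Successful firings form a Poisson process with intensity $\phi(v)^d$. By Lemma 1(a) and $y_k\ge1/d$, one of them suffices to give $Q(t)\ge d^{-1}e^{(\gamma-\varepsilon)v}$. Thus

$$\mathbb P\big(Q(t)\not\ge d^{-1}e^{(\gamma-\varepsilon)v}\big)\le\exp\Big(-\int_v^t\phi(v')^d\,dv'\Big).$$

Taking $v/t$ close to one and $\varepsilon$ small proves (b). Now $\phi\to1$, and the same inequality proves (c). ∎

### 6.2 Lower bound on the density of eigenvalues

Since $\alpha+I=d-1+D(D+s)$, Eq. (2) states that $d_S^{[m]}=2p$, where

$$p=\min\Big\{\frac{\alpha}{\gamma_m-\gamma_{m+1}},\ \frac{\alpha+I}{\gamma_m}\Big\}.$$

With probability at least $c$, a seed produces exactly a trap during one unit of time. Let the branch grow for a further time $t$, and extend $\omega$ by zero over the branches on non-carrying facets. By Lemma 3(b), we may take $M=e^{(\gamma_m-\varepsilon)t}$ in Lemma 2 with probability tending to one.

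The $I$ seeds on carrying facets evolve independently of these branches. With probability tending to one they allow $E=Ce^{(\gamma_{m+1}+\varepsilon)t}$. With probability $e^{-It}$ none of them fires, and $E=C$. Lemma 2 gives

$$\rho_c\big(Ce^{-(\gamma_m-\gamma_{m+1}-2\varepsilon)t}\big)\ge ce^{-\alpha t},\qquad \rho_c\big(Ce^{-(\gamma_m-\varepsilon)t}\big)\ge ce^{-(\alpha+I)t}.$$

Hence $\rho_c(\mu)\ge\mu^{p+o(1)}$.

### 6.3 The cheapest trap

The matching bound rests on the fact that no obstruction can use fewer than $I$ seeds.

**Lemma 4.** Let $D\ge2$, and let $\omega$ be a closed $(m+1)$-cochain on a stacked complex. Suppose that

$$W=\sum_{\sigma\text{ carrying }\omega}\big[1+s(S(\sigma)-1)\big]<I.$$

Then $\omega$ has a primitive that vanishes on every non-carrying facet.

*Proof.* Split the simplices on which $\omega\ne0$ into components connected through carrying facets. A primitive of the required kind on one component is supported on faces whose stars lie in that component, so it extends by zero. We may thus assume that the complex is one component, with $N$ simplices.

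Let $n_w$ be the number of carrying facets of $w$. Lemma 1(c) gives $n_w\ge D$, and the tree structure gives

$$W=\sum_wn_w-(1-s)(N-1).\tag{7}$$

If $N\ge D+1$, then $W\ge D(D+s)>I$. Hence $N\le D$. The set $V$ of vertices common to all simplices therefore has at least $d+2-N\ge m+2$ elements.

Write each face as $\beta\cup U$, with $U\subseteq V$ and $\beta\cap V=\emptyset$. Let $B(\beta)$ be the set of $x\in V$ such that $w\setminus x$ is non-carrying for some simplex $w\supseteq\beta$. We keep this classification of the facets fixed and remove $\omega$ step by step.

Choose $\beta$ of least size such that $\omega(\beta\cup U)\ne0$ for some $U$. Necessarily $B(\beta)\subseteq U$. If there is $x\in V\setminus B(\beta)$, put $g(\rho)=\omega(x,\rho)$ when $\rho\setminus V=\beta$, and $g=0$ elsewhere.

Every non-carrying facet containing $\beta$ contains $x$, so $g$ vanishes on all non-carrying facets. By (3) and the minimality of $\beta$, subtracting $\delta g$ cancels $\omega$ on all faces $\beta\cup U$. It changes $\omega$ elsewhere only on faces with larger $\beta$. Repeating this step yields the primitive, unless we meet $B(\beta)=V$.

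In that case $U=V$. This forces $\beta=\emptyset$, $|V|=m+2$ and $N=D$, and it can happen only at the first step. So $\omega(V)\ne0$, and for each $x\in V$ some $w\setminus x$ is non-carrying. We show that this implies $W\ge I$.

Choose a spanning tree of adjacent simplices and root it at $w$. Each of its $D-1$ edges drops one vertex, and each of the $D-1$ vertices of $w\setminus V$ must be dropped. So each is dropped exactly once. The vertex $v_i$ dropped on passing to the $i$-th neighbor of $w$ therefore lies in all simplices outside the subtree of that neighbor.

Closedness on $V\cup v_i$ gives $x_i\in V$ with $\omega((V\setminus x_i)\cup v_i)\ne0$. Thus $w'\setminus x_i$ carries $\omega$ for all $w'$ outside that subtree. The $x_i$ are distinct, since otherwise one of them would have this property for every simplex.

The $D-1$ facets of $w$ containing $V$ also carry $\omega$. Hence $n_w\ge D-1+\deg w$. Now (7) gives

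$$W\ge(D-1)(D+2)-(1-s)(D-1)=I,$$

a contradiction. ∎

### 6.4 Upper bound on the density of eigenvalues

Fix an integer $J$ and let $T\to\infty$. Put

$$h=T/J,\qquad t_j=T-jh,\qquad \ell=\alpha T/p,\qquad \theta_j=e^{\gamma_mt_j-\ell}.$$

Consider a branch grown for a time $T$. Let $Y_j$ be its state at time $jh$, called *level* $j$, and let $|\cdot|_j$ be the seed norm on $Y_j$. We build a primitive level by level. At each level we first remove a coboundary supported where the future conductance is below $\theta_j$.

Let $\mathcal G$ be the event that the following hold at all levels.

- The branch of each seed over the next interval of length $h$ has $\|Q_m\|\le A:=e^{(\gamma_m+1/J)h}$ and at most $e^{(\alpha+1)h}$ seeds.
- Every facet has $S(\sigma)\le T^2\pi(\sigma)$.

The second condition is automatic for $s=1$, and follows from a Poisson tail bound for $s=0$. By Lemma 3(a) and a union bound, $\mathbb P(\mathcal G^c)$ decays faster than any exponential. By Cauchy–Schwarz, $\mathcal G^c$ contributes $o(1)$ to $\mathbb E\nu_T$. We work on $\mathcal G$, and we assume $D\ge2$ in the first two steps.

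**Step 1: defects.** A seed of $Y_j$ is *weak at level $j$* if, for some $j'\ge j$, its branch from time $j'h$ to time $T$ fails $Q_{m+1}\ge\theta_{j'}$. Given $Y_j$, these events are independent and have a common probability $P_j$.

If $\theta_j\le1$, then $P_j=0$. Otherwise put $u_j=(\ln\theta_j)/\gamma_{m+1}$. The quantity $t_j-u_j$ is nonnegative and increases with $j$. So Lemma 3(c) gives

$$P_j\le e^{-(t_j-u_j)+o(T)}.$$

A facet is *weak* if all its seeds are weak. Divide the seeds on each facet, in order of birth, into blocks of size $I$ and a remainder. A *defect* at level $j$ is either of the following:

- a block of $I$ weak seeds;
- a set of at most $I$ simplices, connected through facets with fewer than $I$ seeds, whose weak facets hold at least $I$ seeds in total.

Under the bound on $S(\sigma)$, the number of candidates is at most $T^C$ times the number of seeds of $Y_j$. Each candidate is a defect with conditional probability at most $CP_j^I$. The expected number of defects at level $j$ on $\mathcal G$ is thus at most

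$$\exp\big\{\alpha T-[\alpha t_j+I(t_j-u_j)]+o(T)\big\}.$$

The bracket is an affine function of $t_j$, and $t_j$ lies between $\ell/\gamma_m$ and $\ell/(\gamma_m-\gamma_{m+1})$. At these endpoints the bracket equals $(\alpha+I)\ell/\gamma_m$ and $\alpha\ell/(\gamma_m-\gamma_{m+1})$. Both are at least $p\ell=\alpha T$. The expected total number of defects is therefore at most $e^{o(T)}$.

Call a facet *pinned* if it is the root or belongs to a defect at any level. From now on $\omega$ is a closed $(m+1)$-cochain on $Y_J$ that vanishes on all pinned facets. This imposes at most $C$ linear conditions per defect.

**Step 2: removing the weak regions.** At level $j$, call a facet *soft* if it is weak and not pinned. Call a simplex soft if it has at least $D$ soft facets. Call an $m$-face *thin* if all facets containing it are soft. Let $\mathcal T_j$ be the space of cochains supported on thin faces.

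A facet of $Y_j$ that is soft at level $j+1$ is soft at level $j$. So restriction maps $\mathcal T_{j+1}$ into $\mathcal T_j$. Also $\mathcal T_0=\mathcal T_J=0$. We claim:

(i) There is $g^{(j)}\in\mathcal T_j$ such that $\omega^{(j)}=\omega|_{Y_j}-\delta g^{(j)}$ satisfies $|\omega^{(j)}|_j^2\le CT^2|\omega|^2/\theta_j$.

(ii) For each $g\in\mathcal T_j$ there is $g'\in\mathcal T_j$ with $\delta g'=\delta g$ and $|g'|_j\le C|\delta g|_j$.

To prove this, group the soft simplices into *clusters* connected through soft facets. A soft facet has fewer than $I$ seeds, because it contains no weak block. A connected set of $N$ soft simplices has at least $DN-(N-1)>N$ soft facets. Since defects are pinned, every cluster has fewer than $I$ simplices and fewer than $I$ seeds on its soft facets.

In particular, clusters have finitely many possible shapes. The star of a thin face lies in a single cluster. So (ii) follows by linear algebra in each cluster, together with the equivalence of norms.

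For (i), put

$$\Sigma=\sum_{\sigma\text{ not soft}}S(\sigma)\|\omega_\sigma\|^2.$$

On a facet that is neither soft nor pinned, at least $\pi(\sigma)/(2I)$ seeds are not weak. The branch of each such seed contributes at least $\theta_j\|\omega_\sigma\|^2$ to $|\omega|^2$. Hence

$$\Sigma\le CT^2|\omega|^2/\theta_j.$$

A simplex that is not soft has at least $m+2$ facets that are not soft. By Lemma 1(c), the sum of $\|\omega_w\|^2$ over such simplices is at most $C\Sigma$.

Call a facet of a cluster *inner* if it is soft and lies only in soft simplices. An $m$-face of the cluster is thin exactly when all facets of the cluster containing it are inner. By Lemma 4, a closed cochain on the cluster that vanishes on its non-inner facets is the coboundary of a cochain supported on thin faces.

By linear algebra, we can therefore choose $g^{(j)}$ on each cluster so that

$$[\omega-\delta g^{(j)}]^2_{\text{cluster}}\le C\sum_{\sigma\text{ not inner}}\|\omega_\sigma\|^2.$$

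A non-soft facet belongs to at most $S(\sigma)$ clusters. A soft non-inner facet belongs to one cluster and to a non-soft simplex. The right-hand sides thus sum to at most $C\Sigma$. Outside the clusters $\delta g^{(j)}=0$, so (4) gives (i).

If $D=1$, then $\ell=\gamma_mT$ and all $\theta_j\le1$. In this case (i) and (ii) hold with $\mathcal T_j=0$ and no defects.

**Step 3: building the primitive.** Suppose that $f^{(j)}$ is a primitive of $\omega^{(j)}$ vanishing on the root, starting with $f^{(0)}=0$. On $Y_j$ we have

$$\omega^{(j+1)}-\omega^{(j)}=\delta\big(g^{(j)}-g^{(j+1)}\big),$$

and $g^{(j)}-g^{(j+1)}\in\mathcal T_j$. By (ii), there is a primitive $f$ of $\omega^{(j+1)}|_{Y_j}$, zero on the root, with

$$|f|_j\le|f^{(j)}|_j+C\big(|\omega^{(j)}|_j+|\omega^{(j+1)}|_{j+1}\big).$$

We extend $f$ over the branch of each seed during the next interval. On the root $\sigma$ of this branch, split $f_\sigma$ orthogonally into a closed part and the part $\delta^T\omega^{(j+1)}_\sigma/d$. The closed part has a closed extension with squared seed norm at most $A\|f_\sigma\|^2$.

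Extend the other part one simplex at a time by

$$F(v,\rho)=F(x,\rho)-\omega^{(j+1)}(v,x,\rho),$$

where $v$ is the new vertex and $x$ is a fixed vertex of its base. By (3), $F$ is a primitive. If the branch has $n$ simplices, the entries of $F$ are at most $C(n+1)$ times the largest entry of $\omega^{(j+1)}$ on it. The squared seed norm of $F$ is thus at most $C(n+1)^3$ times that of $\omega^{(j+1)}$ on this branch.

Summing over seeds, and using (i) and $\theta_j\ge\theta_{j+1}$, we obtain

$$|f^{(j+1)}|_{j+1}^2\le CA\,|f^{(j)}|_j^2+e^{Ch}T^2|\omega|^2/\theta_{j+1}.$$

Now $\omega^{(J)}=\omega$ and $A^{J-j}/\theta_j\le e^{\ell+T/J}$. For large $T$, the primitive $f^{(J)}$ therefore satisfies

$$\|f^{(J)}\|^2\le e^{\ell+CT/J}\|\omega\|^2.$$

Put $\mu=\tfrac12e^{-\ell-CT/J}$. The second min–max test and Step 1 give $\mathbb E\nu_T(\mu)\le e^{o(T)}$. By (5), $\rho_c(\mu)\le e^{-\alpha T+o(T)}$. Letting $J\to\infty$ gives $\rho_c(\mu)\le\mu^{p-o(1)}$. Together with Sec. 6.2, this proves the following.

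**Theorem 2.** For NGF with $s\in\{0,1\}$, every $d\ge2$ and every $0\le m\le d-1$, the spectral dimension $d_S^{[m]}$ exists and is given by (2). The exponents $\gamma_k$ satisfy (6).

### 6.5 Comparison to the deterministic complexes and to earlier numerics

Several explicit statements follow from (2) and (6).

**Sum rule.** The differences $\gamma_m-\gamma_{m+1}$ add up to $\alpha$. Hence $\sum_m1/d_S^{[m]}\ge1/2$, with equality exactly when the first term attains the minimum in (2) at every order.

**Dominance of traps.** The second term is the smaller one exactly when $I(\gamma_m-\gamma_{m+1})<\alpha\gamma_{m+1}$. For $3\le D\le d/2$, Eq. (6) gives $\gamma_m-\gamma_{m+1}\le3/2$ and $I/\gamma_{m+1}\le D+5$. So traps dominate throughout this range when $d>30$, and then

$$\frac{2[d-1+D(D+s)]}{D+s}\le d_S^{[m]}\le\frac{2[d-1+D(D+s)]}{D+s-1}.\tag{8}$$

The upper bound holds whenever $D+s\ge2$.

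**Dependence on the order.** Since $\gamma_m-\gamma_{m+1}\le2$, the spectral dimension is always at least the minimum of $\alpha$ and the left side of (8). Optimizing over $D$ gives

$$\min_md_S^{[m]}=4\sqrt d+O(1).$$

For $d\ge24$ these bounds also give $d_S^{[d-6]}<d+s\le d_S^{[0]}$. The increase with $m$ observed in [8] therefore fails in high dimension.

**Top order.** We have

$$2d^2\le d_S^{[d-1]}\le2d(d+1)\quad(s=0),\qquad 2d\le d_S^{[d-1]}\le2d+2\quad(s=1).$$

For $d=3$, the value $7.8\pm0.3$ fitted in [8] for $s=1$ is consistent with the interval $[6,8]$. The value $11.3$ fitted for $s=0$ lies outside $[18,24]$, so it is not the asymptotic exponent.

**Effect of randomness.** At order $d-2$, NGF has $d_S^{[d-2]}\ge2d/3$, while the pseudo-fractal complex has $2\log_2(d+1)$. The lowering of the spectral dimension by randomness, reported in [5] for the graph Laplacian, is thus reversed at this order for large $d$.

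## 7. Conclusions

We have determined the spectral dimension at every order for the Apollonian complex, the pseudo-fractal complex and NGF with $s=0,1$. In the deterministic models each exponent comes from the ratio of two consecutive conductance multipliers. This yields closed formulas, corrects the pseudo-fractal values and explains the sum rule. In the random models the same mechanism competes with rare traps, whose least cost is exactly $(d-m-1)(d-m+1+s)$ seeds.

Two questions remain open here. The exponents $\gamma_1,\dots,\gamma_{d-1}$ are defined by a subadditive limit and bounded by (6), but we have no closed form for them. Also, the flavor $s=-1$ is not covered for $m\le d-2$, because the proof of Theorem 2 requires that a facet can receive several simplices.
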